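\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\dtv{d_{TV}}
\def\Var{{\rm Var}}
\begin{document}

\title{Total variation and local limit theorems for convex statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that convergence in distribution implies convergence in total variation for arbitrary convex functions of independent random variables. The variables need only have densities that are continuous and positive on an interval and have regular tails, which may be heavy. Nothing is assumed about the smoothness of the functions, their gradients or the size of their fluctuations. The limit may be any law with no atom at the left end of its support. Under the Cs\"org\H{o}--R\'ev\'esz condition, the total variation distance is bounded by a power of the Kolmogorov distance, uniformly in the dimension. Under a Poincar\'e inequality and a lower Hessian bound, the densities converge uniformly on half-lines, also for dependent variables. We apply these results to last passage times, largest eigenvalues and effective conductances.
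\end{abstract}

\section{Introduction}

A limit theorem in distribution gives the probabilities of fixed intervals. It says nothing about finer sets, or about densities. This information is carried by the total variation distance
$$\dtv(F,Z):=\sup_{A}|\P(F\in A)-\P(Z\in A)|,$$
where $A$ runs over the Borel sets. For normalized sums of independent identically distributed (i.i.d.) variables with finite variance, the passage from one mode of convergence to the other is fully understood. By Prokhorov's theorem \cite{Pro}, the central limit theorem holds in total variation exactly when one of the partial sums has an absolutely continuous component. For a nonlinear statistic
\begin{equation}\label{stat}
F=F(X_1,\dots,X_N),
\end{equation}
results are available in the following situations.

\noindent$\bullet$ {\it Sample extremes.} The densities of normalized maxima converge locally uniformly if and only if a von Mises condition holds; see de Haan and Resnick \cite{HR} and Sweeting \cite{Sw}.

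\noindent$\bullet$ {\it Functionals of a random walk.} Davydov's local invariance principle gives total variation convergence for a fixed functional of the rescaled path, when the increments have finite Fisher information \cite{DLS}. Breton and Davydov \cite{BD} removed the Fisher information hypothesis.

\noindent$\bullet$ {\it Polynomials and smooth functions.} Polynomials of bounded degree are treated in \cite{BC,Kos,NP}. For general smooth functions there are the regularization lemmas of \cite{BCP} and, when the limit is normal, the bounds of Chatterjee \cite{Ch09} and Dung \cite{Dung}. These bounds involve moments of the first two, or more, derivatives of the normalized statistic.

\noindent$\bullet$ {\it Convex functions of log-concave vectors.} Tsirelson \cite{Ts} showed that the supremum of a Gaussian process has a density to the right of the left end of its support. If $(X_1,\dots,X_N)$ is log-concave and $F$ is convex, then $s\mapsto\P(F\le s)$ is log-concave by Pr\'ekopa's theorem \cite{Pre}. Convergence of such distribution functions forces convergence of their derivatives.

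Many of the most studied statistics of the form (\ref{stat}) are convex or concave. Examples are passage times, extreme eigenvalues, free energies, ground state energies, effective conductances and norms of random sums. They are often not differentiable, and their gradients can be much larger than their fluctuations, so the first three methods do not apply in general. The fourth needs log-concavity. This leaves the following question.

\begin{quote}
Let the $X_i$ be independent, with a density that is not log-concave. Does every limit theorem for convex functions of the $X_i$ hold in total variation?
\end{quote}

We know of no previous answer. In this paper we show that the answer is yes for all {\it regular} densities (Definition \ref{dreg}). This class contains every continuous positive density on an interval that satisfies a von Mises condition at both ends. In particular, it contains the Student, Pareto, lognormal, Gamma and Beta densities, and all continuous positive densities on a compact interval. Thus the tail conditions that govern the sample maximum and minimum suffice for all convex statistics at once. Example \ref{eosc} shows that some tail condition is needed.

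\medskip
\noindent{\bf Outline of the method.} We move $X=(X_1,\dots,X_N)$ along a segment towards a random point $W$ at which $F$ is small. If the first part of this motion hardly changes the law of $X$, then the law of $F(X)$ is almost invariant under small shifts.

\begin{lem}\label{lline}
Let $F$ be convex on an open convex set $\Omega\subset\R^N$. Let $X,W$ be random vectors in $\Omega$, and put $X^\theta:=(1-\theta)X+\theta W$. Assume that, for some $A\ge1$, we have $\dtv(X^\theta,X)\le A\theta$ for all $\theta\in[0,1]$. Then, for all $b,y\in\R$ and $h>0$,
$$\dtv(F(X),F(X)+y)\le \P(F(X)\le b+h)+\P(F(W)>b)+4A\sqrt{|y|/h}.$$
\end{lem}
\begin{proof}
We may assume $0<|y|\le h$. Put $\theta_0:=\sqrt{|y|/h}$, let $\Theta$ be uniform on $[0,\theta_0]$ and independent of $(X,W)$, and set $\widetilde F:=F(X^\Theta)$. Then $\dtv(\widetilde F,F(X))\le A\theta_0$.

Fix a value of $(X,W)$ with $F(W)\le b$. The function $\varphi(\theta):=F(X^\theta)$ is convex and $\varphi(1)\le b$. Hence $\{\varphi>b+h\}$ is an initial interval of $[0,1]$, on which $\varphi'\le-h$. Consequently, the law of $\varphi(\Theta)$ restricted to $(b+h,\infty)$ has a density that is monotone on an interval, zero elsewhere, and at most $1/(\theta_0h)$. A shift by $y$ changes such a density by at most $2|y|/(\theta_0h)=2\theta_0$ in $L^1$. Averaging over $(X,W)$ gives
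$$\dtv(\widetilde F,\widetilde F+y)\le\theta_0+\P(F(W)>b)+\P(\widetilde F\le b+h).$$
Replacing $\widetilde F$ by $F(X)$ in its three occurrences costs at most $3A\theta_0$.
\end{proof}

Averaging along curves goes back to the stratification method of \cite{DLS}. Perturbations that are small in total variation were used in \cite{Ch19} to bound fluctuations from below.

Our main task is to construct $W$ with a constant $A$ that depends on neither $N$ nor $F$. We take Knothe's triangular map \cite{Kn} and add up the entropies of the coordinates, as Talagrand does in \cite{Ta}. The size of each step is controlled by Stein's covariance formula \cite{St}, applied to one increment of a martingale. This coordinatewise use of the formula is the one by which score functions are represented in \cite{Dung}. There, non-degeneracy has to be checked through negative moments. In Lemma \ref{lline} it is a consequence of convexity.

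Section \ref{s2} introduces regular densities. Section \ref{s3} contains the main results: convergence in total variation (Theorem \ref{tmain}), a rate (Theorem \ref{trate}) and a local limit theorem for densities (Theorem \ref{tloc}). Applications follow in Section \ref{s4}. In Section \ref{s5} we test the hypotheses on examples and state what remains open.

\section{Notations and regular densities}\label{s2}

We use the following conventions.

\noindent$\bullet$ $d_K$ is the Kolmogorov distance and $D(\cdot\|\cdot)$ is the relative entropy. The concentration function of $F$ is $Q_F(h):=\sup_s\P(s\le F\le s+h)$. The letters $C,C_0,C_1$ denote absolute constants.

\noindent$\bullet$ $\Lambda(t):=e^t/(1+e^t)$ is the logistic distribution function, $g:=\Lambda'=\Lambda(1-\Lambda)$, and $\lambda(dt):=g(t)dt$. The function $\log g$ is concave and $1$-Lipschitz.

\noindent$\bullet$ If $X=(X_1,\dots,X_N)$ has independent components, $X^{(i)}$ is obtained by replacing $X_i$ with an independent copy. Each $X_i$ takes values in an open interval, and $\Omega$ is the product of these intervals. A {\it convex statistic} is a variable $F=F(X)$ with $F:\Omega\to\R$ convex. Concave statistics are handled by a change of sign.

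\begin{defn}\label{dreg}
Let $p$ be a probability density that is positive and continuous on an open interval and zero elsewhere. Let $G$ be its distribution function, and put
$$q:=G^{-1}\circ\Lambda,\qquad \ell:=\log p\circ q .$$
We call $p$ {\it regular} if $\ell$ is uniformly continuous on $\R$. We call it {\it $L$-regular}, for $L\ge1$, if $\ell$ is $L$-Lipschitz. A family of densities is {\it uniformly regular} if the functions $\ell$ have a common modulus of continuity.

A probability measure $\nu$ is {\it $(L,R)$-regular}, for $R\geq1$, if $c\pi\le\nu\le Rc\pi$ for some constant $c>0$ and some law $\pi$ with an $L$-regular density.
\end{defn}

We have $\log q'=\log g-\ell$. Hence $p$ is $L$-regular exactly when it is locally Lipschitz on its interval and
\begin{equation}\label{CR}
G(1-G)|p'|\le Lp^2\quad\text{a.e.}
\end{equation}
This is the condition of Cs\"org\H{o} and R\'ev\'esz \cite{CR} in the theory of quantile processes.

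\begin{exam}[Standard families]
If $p$ is log-concave, then so are $G$ and $1-G$, and (\ref{CR}) holds with $L=1$. The Student, Pareto, lognormal, Gamma and Beta densities satisfy (\ref{CR}) for all values of their parameters, because $G(1-G)p'/p^2$ has finite limits at both ends. A continuous positive density on a compact interval is regular, because $\ell$ has finite limits at $\pm\infty$.
\end{exam}

\begin{exam}[von Mises tails]
Let $\beta\le\infty$ be the right end of the interval. The three von Mises conditions say that $p(x)\sim(1-G(x))/w(x)$ as $x\uparrow\beta$, where $w(x)$ is, respectively,
$$x/\alpha,\qquad(\beta-x)/\alpha,\qquad (1-G(x))^{-1}\textstyle\int_x^\beta(1-G).$$
In each case $w'$ is bounded near $\beta$ and $q'/w(q)\to1$. So $\log w(q)$ is Lipschitz near $+\infty$, and $\ell=\log(1-\Lambda)-\log w(q)+o(1)$ is uniformly continuous there. The left end is symmetric.
\end{exam}

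\begin{lem}\label{lapp}
For every uniformly regular family and every $R>1$ there is an $L$ such that all laws of the family are $(L,R)$-regular.
\end{lem}
\begin{proof}
Choose $\varepsilon>0$ with $e^{2\varepsilon}=R$. Mollifying $\ell$ gives a smooth $\tilde\ell$ with $|\tilde\ell-\ell|\le\varepsilon$ and $|\tilde\ell'|\le L_0$, where $L_0\ge1$ is the same for the whole family. Let $\tilde p$ be the density proportional to $\exp(\tilde\ell\circ q^{-1})$, and let $\widetilde G$ be its distribution function. The ratio $p/\tilde p$ varies by a factor of at most $R$, so it lies in $[1/R,R]$. Moreover,
$$|\tilde p'|/\tilde p\le L_0(q^{-1})'=\frac{L_0\,p}{G(1-G)}\le\frac{L_0R^3\,\tilde p}{\widetilde G(1-\widetilde G)}.$$
Thus $\tilde p$ satisfies (\ref{CR}) with $L=L_0R^3$.
\end{proof}

\section{General bounds for convex statistics}\label{s3}

\subsection{Bounds using coordinatewise transport}

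We begin with a single coordinate.

\begin{lem}\label{l1d}
Let $\pi$ have an $L$-regular density and let $B\ge2$. Let $v$ be a Borel function with $1/B\le v\le B$ and $\int v\,d\pi=1$. Let $T$ be the increasing map that sends $\pi$ to $v\pi$, and let $\pi_\theta$ be the image of $\pi$ under $T_\theta(x):=(1-\theta)x+\theta T(x)$. Then
$$D(\pi_\theta\|\pi)\le B^{C_0L}\,\theta^2\int(v-1)^2d\pi,\qquad0\le\theta\le1.$$
\end{lem}
\begin{proof}
Put $\chi:=\int(v-1)^2d\pi$ and $\bar v:=v\circ q$. Put also $S:=q^{-1}\circ T\circ q$ and $S_\theta:=q^{-1}\circ T_\theta\circ q$. The map $S$ sends $\lambda$ to $\bar v\lambda$, that is,
\begin{equation}\label{eS}
\int_{-\infty}^{S(t)}\bar v\,d\lambda=\Lambda(t).
\end{equation}
It is a locally bi-Lipschitz increasing bijection of $\R$. We measure the size of the transport by
$$\kappa(t):=|S(t)-t|+|\log\bar v(S(t))|.$$

\noindent{\it Step 1.} We claim that
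\begin{equation}\label{ekappa}
\kappa\le3\log B\quad\text{and}\quad\int\kappa^2d\lambda\le CB^5\chi.
\end{equation}
By (\ref{eS}), the ratios $\Lambda(t)/\Lambda(S(t))$ and $(1-\Lambda(t))/(1-\Lambda(S(t)))$ lie in $[1/B,B]$. Therefore $|S(t)-t|\le2\log B$, which gives the first bound.

For the second, define
$$k(t):=\frac1{g(t)}\int_t^\infty(\bar v-1)\,d\lambda .$$
Integration by parts gives the covariance formula ${\rm Cov}_\lambda(\psi,\bar v)=\int\psi'k\,d\lambda$ whenever $\psi'$ is continuous with compact support. The law $\lambda$ is log-concave, so it satisfies a Poincar\'e inequality. Hence $|\int\psi'k\,d\lambda|^2\le C\chi\int\psi'^2d\lambda$, and by duality $\int k^2d\lambda\le C\chi$.

Equation (\ref{eS}) reads $\Lambda(S)-\Lambda(t)=g(S)k(S)$. Between $t$ and $S=S(t)$ we have $g\ge B^{-2}g(S)$. It follows that $|S-t|\le B^2|k(S)|$, and so
$$\int|S-t|^2d\lambda\le B^4\int k^2\,\bar v\,d\lambda\le CB^5\chi.$$
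Finally, $\int\log^2\bar v(S)\,d\lambda=\int\bar v\log^2\bar v\,d\lambda\le\chi$, because $x\log^2x\le(x-1)^2$. This proves (\ref{ekappa}).

\noindent{\it Step 2.} Let $r(t):=T'(q(t))$. The change of variables formula gives
$$\log r=\ell(t)-\ell(S)-\log\bar v(S)\quad\text{a.e.},$$
so $|\log r|\le L\kappa\le3L\log B$. Likewise, the logarithm of $d\pi_\theta/d\pi$ at the point $T_\theta(q(t))$ is
$$\xi(t):=\ell(t)-\ell(S_\theta(t))-\log(1-\theta+\theta r(t)).$$
Since $S_\theta$ lies between $t$ and $S$, we have $|\xi|\le2L\kappa\le6L\log B$.

We also need a bound that is linear in $\theta$. The function $\log q'$ is $2L$-Lipschitz, so $q'$ varies by a factor of at most $B^{4L}$ between $t$ and $S$. As $q(S_\theta)-q(t)=\theta(q(S)-q(t))$, we get $|S_\theta-t|\le\theta B^{4L}\kappa$. Furthermore,
$$\theta\log r\le\log(1-\theta+\theta r)\le\theta(r-1),$$
and both sides are at most $\theta B^{3L}L\kappa$ in absolute value. Hence $|\xi|\le2LB^{4L}\theta\kappa$.

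The map $T_\theta$ is a bijection of the interval that carries $\pi$, so $\int e^{-\xi}d\lambda=1$. Using $x-1+e^{-x}\le\frac12x^2e^{|x|}$ and (\ref{ekappa}), we obtain
$$D(\pi_\theta\|\pi)=\int(\xi-1+e^{-\xi})\,d\lambda\le CL^2B^{14L+5}\theta^2\chi.$$
Since $B\ge2$ and $L\ge1$, the factor $CL^2B^{14L+5}$ is at most $B^{C_0L}$.
\end{proof}

We now construct the vector $W$ of Lemma \ref{lline}. Two points matter. The target density is kept above a positive constant $\delta$, so that Lemma \ref{l1d} applies at every step. Also, only the $L$-regular part of each law is moved.

\begin{prop}\label{pcoup}
Let $X_1,\dots,X_N$ be independent with $(L,R)$-regular laws, and let $\mu$ be their joint law. Let $0<\delta<1$ and let $f:\Omega\to[\delta,1]$ be Borel. Then $X$ can be coupled with random vectors $W,\widetilde W$ in $\Omega$ so that

\noindent(i) $\widetilde W$ has law $f\mu/\int f\,d\mu$;

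\noindent(ii) $\dtv((1-\theta)X+\theta W,X)\le(2R/\delta)^{C_1L}\,\theta$ for all $\theta\in[0,1]$;

\noindent(iii) $W=\widetilde W$ a.s. if $R\le1+\delta/2$, and for every $R$,
$$\P(W\ne\widetilde W)\le\frac1\delta\sum_{i=1}^N\P\Big(|f(X)-f(X^{(i)})|>\frac{\delta}{2R}\Big).$$
\end{prop}
\begin{proof}
Write the law of $X_i$ as $\nu_i=\varrho_i\,c_i\pi_i$, where $\pi_i$ has an $L$-regular density, $0<c_i\le1$ and $1\le\varrho_i\le R$. Realize $X$ through independent pairs $(\varepsilon_i,X_i)$, with $\varepsilon_i\in\{0,1\}$ and $\P(\varepsilon_i=1,X_i\in\cdot)=c_i\pi_i$. Let $M_i(x_1,\dots,x_i)$ be the integral of $f$ over the remaining variables. Then $\delta\le M_i\le1$, and $(M_i)$ is a martingale under $\mu$.

\noindent{\it Step 1: the construction.} Suppose the first $i-1$ coordinates have been constructed, and let $\mathcal F_{i-1}$ be generated by everything used so far. Put
$$u_i(x):=\frac{M_i(\widetilde W_1,\dots,\widetilde W_{i-1},x)}{M_{i-1}(\widetilde W_1,\dots,\widetilde W_{i-1})}\in[\delta,1/\delta],\qquad\vartheta:=\frac{1-\delta/2}{R}.$$
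Truncate $u_i$ from below by setting
$$u_i^*:=1-\min\{(1-u_i)_+,\vartheta\}+\beta_i(u_i-1)_+,$$
where $\beta_i\in[0,1]$ is chosen so that $\int u_i^*d\nu_i=1$. Then $|u_i^*-1|\le|u_i-1|$ and
\begin{equation}\label{etr}
\dtv(u_i\nu_i,u_i^*\nu_i)=\int(1-\vartheta-u_i)_+\,d\nu_i .
\end{equation}
Next put $v_i:=1+\varrho_i(u_i^*-1)$. We have $\int v_i\,d\pi_i=1$ and $\delta/2\le v_i\le R/\delta$, and
$$u_i^*\nu_i=(\nu_i-c_i\pi_i)+c_i\,v_i\pi_i .$$
Let $T_i$ be the increasing map that sends $\pi_i$ to $v_i\pi_i$. Define $W_i:=T_i(X_i)$ if $\varepsilon_i=1$, and $W_i:=X_i$ otherwise. Given $\mathcal F_{i-1}$, the variable $W_i$ has law $u_i^*\nu_i$. Using fresh randomness, let $\widetilde W_i$ have conditional law $u_i\nu_i$ and be maximally coupled with $W_i$.

By induction, $(\widetilde W_1,\dots,\widetilde W_i)$ has density $M_i/M_0$ with respect to $\nu_1\otimes\dots\otimes\nu_i$. This proves (i).

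\noindent{\it Step 2: proof of (ii).} Put $B:=2R/\delta$. Given $\mathcal F_{i-1}$, the variable $X_i^\theta=(1-\theta)X_i+\theta W_i$ has law $(\nu_i-c_i\pi_i)+c_i\pi_{i,\theta}$, where $\pi_{i,\theta}$ is as in Lemma \ref{l1d}. By the joint convexity of relative entropy and that lemma, the entropy of this law relative to $\nu_i$ is at most
$$c_iD(\pi_{i,\theta}\|\pi_i)\le B^{C_0L}\theta^2c_i\int(v_i-1)^2d\pi_i\le B^{C_0L}\theta^2R\int(u_i-1)^2d\nu_i .$$
The variables $X_1^\theta,\dots,X_{i-1}^\theta$ are $\mathcal F_{i-1}$-measurable. The chain rule and convexity therefore give
$$D(X^\theta\|X)\le B^{C_0L}\theta^2R\sum_{i=1}^N\E\int(u_i-1)^2d\nu_i .$$
Martingale increments are orthogonal, so the last sum equals
$$\sum_{i=1}^N\int\frac{(M_i-M_{i-1})^2}{M_0M_{i-1}}\,d\mu\le\frac{\Var f(X)}{\delta^2}\le\frac1{\delta^2}.$$
Hence $D(X^\theta\|X)\le B^{C_0L+2}\theta^2$, and (ii) follows from Pinsker's inequality.

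\noindent{\it Step 3: proof of (iii).} If $R\le1+\delta/2$, then $\vartheta\ge1-\delta$ and (\ref{etr}) vanishes. In general $\vartheta\ge1/(2R)$, and (\ref{etr}) yields
$$\P(W_i\ne\widetilde W_i)=\frac1{M_0}\int(M_{i-1}-M_i-\vartheta M_{i-1})_+d\mu\le\frac1\delta\int\Big(|M_i-M_{i-1}|-\frac\delta{2R}\Big)_+d\mu .$$
The increment $M_i-M_{i-1}$ is the conditional expectation of $f(X)-f(X^{(i)})$ given $X_1,\dots,X_i$. Since $|f(X)-f(X^{(i)})|\le1$, Jensen's inequality and a union bound complete the proof.
\end{proof}

Combining the proposition with Lemma \ref{lline} gives a bound that is free of the dimension.

\begin{thm}\label{tshift}
Let $F$ be a convex statistic of independent variables with $(L,R)$-regular laws. Let $a,y\in\R$, $h>0$ and $0<\delta<1$, and suppose $\P(F\le a)>0$. Then
\begin{equation}\label{eshift}
\dtv(F,F+y)\le\P(F\le a+2h)+\frac{\delta}{\P(F\le a)}+\mathcal E+4\Big(\frac{2R}\delta\Big)^{C_1L}\sqrt{\frac{|y|}h}.
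\end{equation}
Here $\mathcal E:=0$ if $R\le1+\delta/2$, and otherwise
$$\mathcal E:=\frac1\delta\sum_{i=1}^N\P\Big(|F(X)-F(X^{(i)})|>\frac{h\delta}{2R}\Big).$$
\end{thm}
\begin{proof}
Let $\phi$ equal $1$ on $(-\infty,a]$, equal $0$ on $[a+h,\infty)$, and be affine in between. Apply Proposition \ref{pcoup} to $f:=\delta+(1-\delta)\phi(F)$. We have $\int f\,d\mu\ge\P(F\le a)$, and $f=\delta$ on $\{F>a+h\}$. Since $\phi$ is $1/h$-Lipschitz, (i) and (iii) give
$$\P(F(W)>a+h)\le\frac\delta{\P(F\le a)}+\mathcal E .$$
Now use Lemma \ref{lline} with $b=a+h$.
\end{proof}

We can now answer the question of the introduction.

\begin{thm}\label{tmain}
For each $n$, let $F_n$ be a convex statistic of a vector $X_n=(X_{n,1},\dots,X_{n,N_n})$ with independent components. Assume one of the following.

\noindent(a) The densities of the $X_{n,i}$ form a uniformly regular family. For instance, they all equal one regular density.

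\noindent(b) The laws of the $X_{n,i}$ are $(L,R)$-regular for some fixed $L$ and $R$, and
\begin{equation}\label{eneg}
\sum_{i=1}^{N_n}\P\big(|F_n(X_n)-F_n(X_n^{(i)})|>\eta\big)\to0\quad\text{for every }\eta>0 .
\end{equation}

\noindent Suppose that $F_n\to Z$ in distribution and that $Z$ has no atom at the left end of its support. Then $Z$ has a density and $\dtv(F_n,Z)\to0$.
\end{thm}
\begin{proof}
Fix $\varepsilon\in(0,1)$. By the hypothesis on $Z$, there are $a\in\R$ and $h>0$ with $m:=\P(Z<a)>0$ and $\P(Z\le a+2h)\le\varepsilon$. Then
$$\liminf_n\P(F_n\le a)\ge m,\qquad\limsup_n\P(F_n\le a+2h)\le\varepsilon .$$
Take $\delta:=\varepsilon m$. In case (a), choose $R:=1+\delta/2$ and take $L$ from Lemma \ref{lapp}, so that $\mathcal E=0$. In case (b), $\mathcal E\to0$ by (\ref{eneg}). In both cases, (\ref{eshift}) provides $r>0$ such that
$$\limsup_n\sup_{|y|\le r}\dtv(F_n,F_n+y)\le3\varepsilon .$$

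Let $U$ be uniform on $[0,r]$ and independent of the other variables. Then $\limsup_n\dtv(F_n,F_n+U)\le3\varepsilon$. Total variation is lower semicontinuous under weak convergence, so $\dtv(Z,Z+U)\le3\varepsilon$ as well. The density of $F_n+U$ is $r^{-1}\P(s-r<F_n\le s)$, and it converges a.e. to the density of $Z+U$. By Scheff\'e's lemma, $\dtv(F_n+U,Z+U)\to0$.

Hence $\limsup_n\dtv(F_n,Z)\le6\varepsilon$, and the singular part of the law of $Z$ has mass at most $3\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\begin{rem}
In case (b) the densities need not be continuous anywhere. For instance, any measurable density on a bounded interval that lies between two positive constants is allowed.
\end{rem}

Under (\ref{CR}) the same bound gives a rate.

\begin{thm}\label{trate}
For every $L\ge1$ there are $\gamma\in(0,1]$ and $C_L<\infty$ such that every convex statistic $F$ of independent variables with $L$-regular densities satisfies
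\begin{equation}\label{econc}
\dtv(F,F+y)\le Q_F(2h)+C_L(|y|/h)^{\gamma},\qquad y\in\R,\ h>0 .
\end{equation}
If $\E|Z|<\infty$ and $Z$ has a density of bounded variation, then
$$\dtv(F,Z)\le C_{L,Z}\,d_K(F,Z)^{\gamma/4},$$
where $C_{L,Z}$ depends only on $L$ and the law of $Z$.
\end{thm}
\begin{proof}
We may assume $0<|y|<h$. Put $\gamma:=1/(4C_1L+2)$ and $m:=(|y|/h)^\gamma$. Let $a$ satisfy $\P(F<a)\le m\le\P(F\le a)$. Then (\ref{eshift}), with $R=1$ and $\delta=m^2$, gives
$$\dtv(F,F+y)\le Q_F(2h)+2m+4\cdot2^{C_1L}m,$$
which is (\ref{econc}).

Now let $\Delta:=d_K(F,Z)>0$ and $h:=\Delta^{1/4}$, and let $U$ be independent and uniform on $[0,h^2]$. Let $v_Z$ be the total variation of the density of $Z$; it also bounds that density. By (\ref{econc}),
$$\dtv(F,F+U)\le2\Delta+2v_Zh+C_Lh^{\gamma},\qquad\dtv(Z,Z+U)\le v_Zh^2 .$$
The densities of $F+U$ and $Z+U$ differ pointwise by at most $2\Delta/h^2=2h^2$. Integrating over $[-1/h,1/h]$, we get
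$$\dtv(F+U,Z+U)\le4h+\P(|Z+U|>1/h)\le(5+\E|Z|)h .$$
Add the three bounds.
\end{proof}

\subsection{Bounds using Gaussian conditioning}

Regular densities may be unbounded, so pointwise estimates need other hypotheses. The ones below do not include independence. We condition on a noisy observation of $X$, which makes its law log-concave; this decomposition is familiar from \cite{BB,El}. The gradient bound in Step 1 is of the type found by Hamilton \cite{Ha}.

\begin{thm}\label{tloc}
Let $X$ have density $e^{-V}$ on $\R^N$, where $V$ takes values in $(-\infty,\infty]$. Assume that $V(x)+\frac K2|x|^2$ is convex for some $K>0$, and that
$$\Var\,\psi(X)\le C_P\,\E|\nabla\psi(X)|^2$$
for all locally Lipschitz $\psi$. Let $F=F(X)$ with $F$ convex on $\{V<\infty\}$, and suppose $m:=\P(F\le a)>0$. Put $\Gamma:=(1+2KC_P)/m$. Then the law of $F$ has a density $p_F$ on $(a,\infty)$, and for $a<s<s'$,
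\begin{equation}\label{esemi}
p_F(s)\le\frac{7\Gamma}{s-a},\qquad p_F(s')-p_F(s)\le\frac{77\Gamma^2}{(s-a)^2}\,(s'-s).
\end{equation}
If $Z$ has an $M$-Lipschitz density $p_Z$ and $\Delta:=\sup_{s\ge a}|\P(F\le s)-\P(Z\le s)|$, then
\begin{equation}\label{eloc}
\sup_{s\ge a+2}|p_F(s)-p_Z(s)|\le(2+M+77\Gamma^2)\sqrt\Delta .
\end{equation}
\end{thm}
\begin{proof}
Let $Y:=X+(2K)^{-1/2}\mathcal N$, where $\mathcal N$ is an independent standard Gaussian vector. Given $Y=y$, the law $\mu_y$ of $X$ has density proportional to $\exp(-V(x)-K|x-y|^2)$. It is $K$-strongly log-concave. Put
$$H_y(s):=\mu_y(F\le s),\qquad\Psi(s,y):=-\log H_y(s),\qquad s\ge a .$$
The function $\Psi$ is finite and nonnegative. It is non-increasing in $s$, and convex in $s$ by Pr\'ekopa's theorem.

\noindent{\it Step 1: moments of $\Psi(a,Y)$.} Differentiating under the integral sign,
$$\nabla_y\Psi(a,y)=-2Kz,\qquad z:=\E_{\mu_y}[X\,|\,F\le a]-\E_{\mu_y}[X].$$
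By the Brascamp--Lieb inequality \cite{BL}, all exponential tilts of $\mu_y$ have covariance at most $K^{-1}I$. Hence $\log\E_{\mu_y}e^{\langle\omega,X-\E_{\mu_y}X\rangle}\le|\omega|^2/(2K)$ for all $\omega\in\R^N$. Jensen's inequality, conditionally on $\{F\le a\}$, gives
$$\langle\omega,z\rangle\le\Psi(a,y)+|\omega|^2/(2K).$$
Taking $\omega=Kz$, we find $|\nabla_y\Psi|^2\le8K\Psi$. So $\sqrt{\Psi(a,\cdot)}$ is $\sqrt{2K}$-Lipschitz.

The vector $Y$ satisfies a Poincar\'e inequality with constant $C_P+1/(2K)$. With $\zeta:=\sqrt{\Psi(a,Y)}$ and $\Gamma_0:=1+2KC_P$, it follows that
$$\Var\,\zeta\le\Gamma_0,\qquad\Var(\zeta^2)\le4\Gamma_0\,\E\zeta^2 .$$
Since $\E e^{-\zeta^2}=m$, we have $\P(\zeta^2\le\log(2/m))\ge m/2$. Chebyshev's inequality then yields
$$\E\zeta\le\sqrt{\log(2/m)}+\sqrt{2\Gamma_0/m}\le(1+\sqrt2)\sqrt\Gamma .$$
Therefore $\E\zeta^2\le7\Gamma$ and $\E\zeta^4\le49\Gamma^2+28\Gamma^2=77\Gamma^2$.

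\noindent{\it Step 2: the density.} Let $\rho_y(s)$ be the right derivative of $-\Psi(\cdot,y)$. It is non-increasing, and convexity gives $0\le\rho_y(s)\le\Psi(a,y)/(s-a)$. On $(a,\infty)$ the function $H_y$ is locally Lipschitz with derivative $\rho_yH_y$. So
$$p_F(s):=\E[\rho_Y(s)H_Y(s)]$$
is a density of $F$ there. For $a<s<s'$,
$$\rho_y(s')H_y(s')-\rho_y(s)H_y(s)\le\rho_y(s)\big(H_y(s')-H_y(s)\big)\le\rho_y(s)^2(s'-s).$$
Taking expectations and using Step 1 proves (\ref{esemi}).

For $s\ge a+2$ and $0<\varepsilon\le1$, the second bound in (\ref{esemi}) gives
$$\frac1\varepsilon\int_s^{s+\varepsilon}p_F-77\Gamma^2\varepsilon\le p_F(s)\le\frac1\varepsilon\int_{s-\varepsilon}^sp_F+77\Gamma^2\varepsilon .$$
Each of the two averages is within $2\Delta/\varepsilon+M\varepsilon$ of $p_Z(s)$. Choose $\varepsilon=\sqrt\Delta$, or let $\varepsilon\to0$ if $\Delta=0$.
\end{proof}

\begin{rem}\label{rprod}
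For i.i.d. components, the constants $K$ and $C_P$ are those of a single component. The theorem then applies, for example, to positive $C^2$ densities on a compact interval. It also applies to densities $e^{-V}$ on $\R$ with $V$ of class $C^2$ and convex outside a compact set.
\end{rem}

\section{Applications}\label{s4}

In each application below, the only input specific to the model is a published limit theorem. We write $TW_1$ and $TW_2$ for the GOE and GUE Tracy--Widom laws. Both have Lipschitz densities and charge every half-line.

\subsection{Last passage times}

Put i.i.d. weights with mean $\mathfrak m$ and variance $\sigma^2$ on $\mathbb Z_+^2$. Let $T(n,k)$ be the largest total weight of an up-right path from $(0,1)$ to $(n,k)$. Suppose that the weights have a finite moment of order $r>2$ and that $0<\alpha<\frac67(\frac12-\frac1r)$. Bodineau and Martin \cite[Theorem 1]{BM} proved that
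$$F_n:=\frac{T(n,\lfloor n^\alpha\rfloor)-n\mathfrak m-2\sigma n^{(1+\alpha)/2}}{\sigma n^{1/2-\alpha/6}}\longrightarrow TW_2\quad\text{in distribution.}$$

\begin{cor}
In this setting, suppose that the weights have either a regular density, or a measurable density on a bounded interval that lies between two positive constants. Then $\dtv(F_n,TW_2)\to0$.
\end{cor}
\begin{proof}
The passage time is a maximum of linear functions of the weights, so it is convex. In the first case, use Theorem \ref{tmain}(a). In the second case the law is $(1,R)$-regular for some $R$. Changing one weight then changes $F_n$ by $O(n^{\alpha/6-1/2})$, so (\ref{eneg}) holds and Theorem \ref{tmain}(b) applies.
\end{proof}

\subsection{Largest eigenvalues}

Let $(x_{ij})_{i\le j}$ be i.i.d. with mean $0$ and variance $1$, and set $x_{ji}=x_{ij}$. Let $\lambda_{\max}$ be the largest eigenvalue of $n^{-1/2}(x_{ij})_{i,j\le n}$, and put $F_n:=n^{2/3}(\lambda_{\max}-2)$. This is a convex statistic.

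Lee and Yin \cite{LY} proved that $F_n\to TW_1$ in distribution if $s^4\P(|x_{12}|>s)\to0$. When all moments are finite, Schnelli and Xu \cite{SX} proved that, for every $a\in\R$ and $\varepsilon>0$, the distribution functions differ by at most $n^{-1/3+\varepsilon}$ on $(a,\infty)$ for large $n$.

\begin{cor}
(i) If $x_{12}$ has a regular density and $s^4\P(|x_{12}|>s)\to0$, then $\dtv(F_n,TW_1)\to0$.

\noindent(ii) Suppose that the law of $x_{12}$ satisfies the hypotheses of Theorem \ref{tloc} with $N=1$. Then, for all $s_0\in\R$ and $\varepsilon>0$,
$$\sup_{s\ge s_0}|p_{F_n}(s)-p_{TW_1}(s)|=O(n^{-1/6+\varepsilon}).$$
\end{cor}
\begin{proof}
Part (i) is Theorem \ref{tmain}(a). For (ii), the Poincar\'e inequality implies that all moments are finite, so the estimate of \cite{SX} holds. Apply (\ref{eloc}) with $a=s_0-2$. The constant $\Gamma$ stays bounded, because $K$ and $C_P$ do not depend on $n$ and $\P(F_n\le a)$ has a positive limit.
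\end{proof}

\subsection{Effective conductance}

Put i.i.d. non-constant conductances $c_e\in[c_*,1]$, with $c_*>0$, on the edges of the torus $(\mathbb Z/n\mathbb Z)^d$, $d\ge2$. Fix a unit vector $\xi$, and let $\xi_e$ be its component along the edge $e$. The effective conductance
$$A_n:=\min_\phi\;n^{-d}\sum_ec_e\big(\xi_e+\nabla\phi(e)\big)^2$$
is concave in the conductances. Gloria and Nolen \cite[Theorem 1]{GN} proved that there are constants $A_{\rm hom}$ and $\sigma>0$ such that $F_n:=n^{d/2}(A_n-A_{\rm hom})/\sigma$ satisfies
$$d_K(F_n,Z)=O(n^{-d/2}\log^dn),\qquad Z\sim N(0,1).$$

\begin{cor}
If the conductances have a continuous positive density on $[c_*,1]$, then $\dtv(F_n,Z)\to0$. If this density is also of class $C^2$ on $[c_*,1]$, then $\dtv(F_n,Z)=O(n^{-\eta})$ for some $\eta>0$, and for every $s_0\in\R$,
$$\sup_{s\le s_0}|p_{F_n}(s)-p_Z(s)|=O(n^{-d/4}\log^{d/2}n).$$
\end{cor}
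\begin{proof}
Apply Theorems \ref{tmain}, \ref{trate} and \ref{tloc} to $-F_n$, and use Remark \ref{rprod}.
\end{proof}

\begin{rem}
Theorem \ref{tmain} does not require the limit or the normalization to be known. Consider first passage times on $\mathbb Z^d$, or free energies and ground state energies of spin glasses, with i.i.d. disorder of regular density. Under any centering and scaling, every subsequential limit without atoms is absolutely continuous, and is attained in total variation.
\end{rem}

\section{Further remarks}\label{s5}

\subsection{The role of the hypotheses}

\begin{exam}[The tails]\label{eosc}
Let the $X_i$ be i.i.d. with density $p(x)=c(2+\sin(1/x))$ on $(0,1)$. This density is smooth and lies between two positive constants. The statistic $F_n:=-n\min_{i\le n}X_i$ is convex. Since $G(x)=2cx+O(x^2)$, the density of $-F_n$ at a fixed $s>0$ is
$$c\,(2+\sin(n/s))\,e^{-2cs}(1+o(1)).$$
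So $-F_n$ converges in distribution to an exponential law, while the total variation distance tends to $1/(2\pi)$.

Hence uniform continuity of $\ell$ cannot be replaced by continuity and boundedness in Theorem \ref{tmain}(a), and (\ref{eneg}) cannot be dropped from Theorem \ref{tmain}(b). The law $p$ satisfies a Poincar\'e inequality, being a bounded perturbation of the uniform law. So the Hessian bound cannot be dropped from Theorem \ref{tloc} either.
\end{exam}

\begin{exam}[Singular parts]
Let the $X_i$ be i.i.d. with law $\frac12{\rm Unif}[0,1]+\frac12\delta_2$. Then $F_n:=n^{-1/2}\sum_{i\le n}((X_i-1)_+-\frac12)$ is convex, satisfies (\ref{eneg}) and is asymptotically normal. However, it takes finitely many values. An absolutely continuous component, which is enough for sums, is therefore not enough for convex statistics.
\end{exam}

\begin{exam}[Convexity, and the atom]
Let $X_1$ be standard normal. The statistics $X_1+\sin(nX_1)/(2n)$ are smooth, increasing and uniformly Lipschitz. They converge to $X_1$ in distribution but not in total variation. The convex statistics $\max(X_1,0)+1/n$ show that the limit in Theorem \ref{tmain} cannot be allowed an atom at the left end of its support.
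\end{exam}

\subsection{What remains open}

Our conditions on the densities are sufficient, and we do not claim that they are necessary. Consider an i.i.d. sequence whose density lies between two positive constants on a bounded interval. We do not know whether the conclusion of Theorem \ref{tmain} holds for all convex statistics as soon as it holds for the sample maximum and minimum. Theorem \ref{tmain}(b) shows that a counterexample would have to violate (\ref{eneg}). We have not tried to optimize the exponent $\gamma$ in Theorem \ref{trate}.

\end{document}
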